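\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\lb}{\langle\langle}
\newcommand{\rb}{\rangle\rangle}
\newcommand{\TrO}{\mathrm{Tr}_{\mathcal O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{A singular one-parameter family of solutions with every half-integer energy in cubic superstring field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adding line integrals of the $\beta$ ghost to the $GKBc\gamma$ algebra, we show that the string field $\gamma$ has a left inverse. We use it to construct a one-parameter family of universal solutions on a single non-BPS brane. The family represents the tachyon vacuum except at isolated points, where its energy runs through all integer multiples of half the brane tension. Every member is a convergent superposition of wedge states with insertions and solves the equation of motion without a regulator. For each $N\geq1$, one member has the tension, the closed string coupling and the $N^2$ copies of the open string spectrum of $N$ coincident branes. We also derive analytically the energy of Arroyo's one-parameter family, including the interval where it was undefined.
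\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

The analytic methods developed for the bosonic tachyon vacuum \cite{Schnabl,Okawa,ES} carry over to the modified cubic superstring field theory \cite{PTY,AMZ}. There they give a tachyon vacuum \cite{ErlerTV,Gorbachev} and, once the supercurrent field $G$ is included, Erler's half brane \cite{ErlerHalf}. Arroyo \cite{Arroyo} joined these solutions and the perturbative vacuum in a family with a real parameter $\lambda$. In units of the brane tension, its energy is $0$ at $\lambda=0$ and $-1/2$ at $\lambda=1/2$. Elsewhere numerical integration gave $-1$, except for $0<\lambda<\kappa\approx0.1226$, where the integrals diverge.

Two methods have been used to go beyond these three values. The first employs gauge transformations singular at $K=0$ \cite{MS}. In the bosonic theory it reaches higher integer energies, but the solutions of \cite{Hata} fail the equation of motion against Fock states. For the superstring candidates of \cite{ArroyoMulti}, the regularized cubic term is finite only for the energies $0,\pm1$ \cite{ArroyoComments}. Miwa and Sugita have studied multiple half branes by this method \cite{Sugita}.

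The second method is that of Erler and Maccaferri, and it does describe several branes. Its first version \cite{EM1}, extended to the superstring in \cite{EMN}, uses boundary condition changing operators which are not universal and have associativity anomalies. Its second version \cite{EM2} gives universal multibranes of the bosonic string, but it leaves the algebra of wedge states with insertions.

In this paper we stay with wedge states, and insert only ghosts and super-Virasoro currents. Starting from the identity based solution
\begin{equation}
\Phi_I=-(cK+\Gamma G),\qquad \Gamma=\gamma\otimes i\sigma_2 ,
\end{equation}
we split the perturbative vacuum into sectors $n=0,1,\dots,k$, for any $k\geq1$. The sector $n=0$ carries the brane, while the others have no cohomology. We then construct a solution $\Phi_n$ in each sector, depending on a real number $p_n$, and add these up:
\begin{equation}\label{sol}
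\Phi=\sum_{n=0}^k(-1)^{r_n}J_n\Phi_n\bar J_n .
\end{equation}
Here $J_n$ lowers the ghost number by an integer $r_n\geq0$, and $r_0=0$. The explicit expressions are (\ref{Phi0}), (\ref{Phin}) and (\ref{J}). We show that the normalized energy is
\begin{equation}\label{main}
E(\Phi)=-1+\sum_{n:\;p_n=0}(-1)^{n+r_n}\nu_n,\qquad
\nu_n=\begin{cases}1,&n<k,\\ 1/2,&n=k,\end{cases}
\end{equation}
and that the closed string overlap has the matching value. A suitable path through these solutions gives a one-parameter family $\Phi_\lambda$, defined for all real $\lambda$, with
\begin{equation}\label{family}
E(\Phi_\lambda)=
\begin{cases}
-\lambda, & \lambda\in\frac12\mathbb Z,\\
-1, & \text{otherwise (tachyon vacuum).}
\end{cases}
\end{equation}
By tachyon vacuum we mean that $E=-1$, the overlap has its tachyon vacuum value, and there is a homotopy operator. At $\lambda=1-N$, with $N=1,2,\dots$, the cohomology is that of $N$ coincident branes. We also show that Arroyo's original family has $E=-1$ exactly for every real $\lambda\neq0,1/2$.

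Section 2 fixes the conventions, and section 3 extends the algebra. The solutions are constructed in section 4. Section 5 evaluates the correlators which give, in section 6, the energy and the overlap; the spectrum is also derived there. Section 7 treats Arroyo's family, and section 8 lists what remains open. The convergence proof is in appendix A.

\section{The action, notations and conventions}

We work on one non-BPS brane, with the left handed star product. As in \cite{ErlerHalf}, the internal Chan-Paton matrices are absorbed into the fields. Thus $Q$, $B$, $c$ and the midpoint insertion $Y_{-2}$ carry $\sigma_3$, and $G$ carries $\sigma_1$. We write $\Omega^t=e^{-tK}$, $\partial=[K,\cdot\,]$ and
\begin{equation}
\Gamma=\gamma\otimes i\sigma_2,\qquad \Gamma'=\partial\Gamma,\qquad \theta=\tfrac12\partial c .
\end{equation}
The $GKBc\gamma$ algebra \cite{ErlerHalf,Arroyo} then reads
\begin{gather}
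G^2=K,\quad [G,B]=0,\quad \{B,c\}=1,\quad B^2=c^2=\theta^2=0,\nonumber\\
[G,c]=2\Gamma,\qquad \{G,\Gamma\}=\theta,\qquad [G,\theta]=\Gamma',\label{alg}\\
QB=K,\quad QG=0,\quad Qc=2c\theta+\Gamma^2,\quad Q\Gamma=c\Gamma'-\theta\Gamma .\nonumber
\end{gather}
The field $\theta$ anticommutes with $B$ and $c$. The fields $\Gamma$ and $\Gamma'$ commute with each other and anticommute with $B$, $c$ and $\theta$. The operator $Q$ is a derivation, graded by ghost number.

Let $\lb\,\cdot\,\rb=\frac12\mathrm{Tr}\langle Y_{-2}\,\cdot\,\rangle$. The normalized energy is
\begin{equation}\label{E}
E(\Phi)=2\pi^2\Big[\tfrac12\lb\Phi Q\Phi\rb+\tfrac13\lb\Phi^3\rb\Big],
\end{equation}
which equals $-\frac{\pi^2}{3}\lb\Phi^3\rb$ when $Q\Phi+\Phi^2=0$. The closed string overlap $\TrO\Phi$ \cite{Ellwood} is obtained by replacing $Y_{-2}$ with an on-shell NS-NS vertex operator $\mathcal O$ in the $(-1,-1)$ picture. Both traces vanish on $GSO(-)$ fields. Both are cyclic without signs, since they are supported at odd ghost number.

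We need two known correlators \cite{ErlerHalf,Arroyo,ArroyoComments}:
\begin{align}
\langle Y_{-2}B\,c(z_1)c(z_2)\gamma(z_3)\gamma(z_4)\rangle_{C_l}
&=\frac{l}{2\pi^2}(z_1-z_2)\cos\frac{\pi(z_3-z_4)}{l},\label{cor1}\\
\TrO(\Omega^{t_1}c\,\Omega^{t_2}Bc)&=t_1\cD .\label{cor2}
\end{align}
Here $C_l$ is the cylinder of circumference $l$, and positions increase towards the left of a star product. The constant $\cD=\TrO(c\,\Omega)$ is the overlap of the tachyon vacuum.

For real $p\neq0$ we define
\begin{equation}\label{fp}
f_p=\frac{ip}{G+ip}=(p^2+ipG)\int_0^\infty dt\,e^{-p^2t}\,\Omega^t ,
\end{equation}
and we set $f_0=0$. For every real $p$,
\begin{equation}\label{fid}
(1-f_p)(G+ip)=G,\qquad (1-p)(1-f_p)f_1=f_1-f_p .
\end{equation}

\section{The extended algebra, definitions and star products}

Let $\beta$ be the string field which inserts the vertical line integral of the ghost $\beta(z)$ on the cylinder. It carries $\sigma_2$ and is normalized by $Q\beta=G$. This field appears in \cite{ErlerHalf} as a tool for reading off the coefficients of a solution. Let $\beta'$ be the same integral with the weight $z-s$, where $s$ is the position of the insertion. The operator products give
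\begin{gather}
[\beta,\Gamma]=[\beta',\Gamma']=1,\qquad
[\beta,\Gamma']=[\beta',\Gamma]=[\beta,\beta']=0,\nonumber\\
[K,\beta]=0,\qquad \{\beta,G\}=2B, \label{beta}
\end{gather}
and $\beta,\beta'$ anticommute with $B$, $c$ and $\theta$. The constants are fixed by applying $Q$ to $\{\beta,c\}=0$ and to the last relation.

Let $\cA_0$ be the algebra generated by wedge states, the $f_p$, insertions of $c$, $\gamma$ and their derivatives, and vertical line integrals of the currents $b,\beta,T,G$ with polynomial weights. It is closed under $Q$. We add to it
\begin{align}
W(\omega)&=\omega^{\Gamma\beta}=\sum_{m\ge0}\frac{(\omega-1)^m}{m!}\,\Gamma^m\beta^m,\\
W'(\omega)&=\omega^{-\beta'\Gamma'}=\sum_{m\ge0}\frac{(1-\omega)^m}{m!}\,\beta'^m\Gamma'^m .
\end{align}
These are Gaussian insertions, so their correlators are rational functions of the $\omega$'s. Appendix A shows that there are no poles when all $\omega\in[0,1]$.

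We denote by $\cA$ the algebra generated by $\cA_0$, by $W(\omega)$ and $W'(\omega)$ for $\omega\in[0,1]$, and by their integrals over $\omega$. As usual, products are defined by gluing strips, and two fields are identified if they agree inside all correlators. The product is therefore associative. The algebra is closed under $Q$; for instance,
\[
QW=(\omega-1)\big[(Q\Gamma)W\beta-\Gamma WG\big]+(\omega-1)^2\Gamma^2WB .
\]

Following \cite{ErlerId}, we define the \emph{level} of a product as its scaling dimension at large $K$:
\begin{center}
\begin{tabular}{c|ccccc}
field & $K,B$ & $G,\beta,\Gamma'$ & $\theta,W,W'$ & $\Gamma,\beta',f_p$ & $c$\\ \hline
level & $1$ & $1/2$ & $0$ & $-1/2$ & $-1$
\end{tabular}
\end{center}
The following properties are proved in appendix A.
\begin{itemize}
\item[(i)] Any identity valid order by order in the variables $\omega-1$ holds for all $\omega\in[0,1]$. This includes cyclicity and BRST invariance of correlators.
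\item[(ii)] Every element of $\cA$ has finite Fock space coefficients, given by absolutely convergent integrals.
\item[(iii)] On products of negative level, both traces converge absolutely and are cyclic and BRST invariant.
\end{itemize}

Since $\beta\Gamma=1+\Gamma\beta$ and $-\Gamma'\beta'=1-\beta'\Gamma'$, property (i) gives
\begin{equation}\label{Wode}
\beta\Gamma\,W=\partial_\omega(\omega W),\qquad
-\Gamma'\beta'\,W'=\partial_\omega(\omega W'),\qquad
\partial_\omega W=\Gamma W\beta .
\end{equation}
Integrating the first two equations, we find the two-sided inverses
\begin{equation}
\frac1{\beta\Gamma}=\int_0^1d\omega\,W(\omega),\qquad
\frac1{\Gamma'\beta'}=-\int_0^1d\omega\,W'(\omega).
\end{equation}
We can now define
\begin{equation}
L=\frac1{\beta\Gamma}\,\beta,\qquad L'=\frac1{\Gamma'\beta'}\,\Gamma',\qquad \Pi=1-\Gamma L=W(0),
\end{equation}
where the last equality follows from the third equation in (\ref{Wode}). These fields obey
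\begin{equation}\label{L}
L\Gamma=1,\qquad L'\beta'=1,\qquad \beta\Pi=0,\qquad \Pi\Gamma=0,\qquad \Pi^2=\Pi .
\end{equation}
Thus $\Gamma$ has a left inverse in the small Hilbert space. The fields $L,L'$ anticommute with $B$ and $c$, and $\Pi$ commutes with them.

\section{Family of solutions from an identity based solution}

It is convenient to let string fields act on $\cA$ by left multiplication. An identity between such operators gives an identity between fields when applied to $1$. In particular, $\Phi$ is a solution precisely when $(Q+\Phi)^2=0$.

Set $v=\Gamma+cG$. From (\ref{alg}) we obtain
\begin{equation}\label{v}
[G,v]=\theta,\qquad Qv=vGv,\qquad Q\Gamma=\{vG,\Gamma\}.
\end{equation}
In the second equation, both sides equal $c\Gamma'-\theta\Gamma+(2c\theta+\Gamma^2)G$. It follows that $\Phi_I=-vG$ is a solution, so $D=Q-vG$ obeys $D^2=0$. Let $d\varphi$ be the graded commutator of $D$ with $\varphi$. Then (\ref{v}) gives
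\begin{equation}\label{d}
d\Gamma=0,\qquad dG=\theta G,\qquad d\theta=\theta^2=0,\qquad df_p=-f_p\theta(1-f_p).
\end{equation}

Consider the subspaces
\begin{equation}
\cV=\{a\in\cA:\ Ba=0\},\qquad \cU=\{a\in\cA:\ Ba=\beta a=0\}.
\end{equation}
They are the images of the projectors $Bc$ and $\Pi Bc$. By (\ref{alg}) and (\ref{beta}), both are preserved by $G$, $f_p$, $\theta$, $\beta'$ and $L'$. The space $\cV$ is also preserved by $\Gamma$ and $L$. Finally, $D$ preserves both spaces, because $BQa=Ka=BvGa$ on $\cV$ and $\beta Qa=Ga=\beta vGa$ on $\cU$.

We now decompose $\cA$ into sectors. Fix $k\geq1$. For $n<k$ put $\cV_n=\cU$ and $\Pi_n=\Pi$, and for the last sector put $\cV_k=\cV$ and $\Pi_k=1$. With $M=2\theta-\Gamma G$, define
\begin{equation}
x_0=1,\quad y_0=v,\qquad x_n=c\,\Gamma^{n-1},\quad y_n=(\Gamma^2+cM)\Gamma^{n-1}\quad(n\geq1).
\end{equation}
We claim that every $\varphi\in\cA$ has a unique expansion
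\begin{equation}\label{dec}
\varphi=\sum_{n=0}^k(x_na_n+y_nb_n),\qquad a_n,b_n\in\cV_n .
\end{equation}

To see this, note that for any $j\geq0$ an element $\psi\in\cV$ can be written as
\begin{equation}\label{taylor}
\psi=\sum_{i<j}\Gamma^i\,(\Pi L^i\psi)+\Gamma^j\,(L^j\psi).
\end{equation}
The first $j$ coefficients lie in $\cU$ and the last lies in $\cV$. Such an expansion is unique, because $L\Gamma=1$ and $L\,\cU=0$. Since $\varphi=Bc\varphi+cB\varphi$, equation (\ref{dec}) is equivalent to
\[
Bc\varphi=a_0+\sum_{n\geq0}\Gamma^{n+1}b_n,\qquad
B\varphi=Gb_0+\sum_{n\geq1}\big(\Gamma^{n-1}a_n+M\Gamma^{n-1}b_n\big).
\]
By (\ref{taylor}), the first equation fixes $a_0$ and the $b_n$, and the second then fixes the other $a_n$. This proves the claim, with $a_n=\bar x_n\varphi$, $b_n=\bar y_n\varphi$ and
\begin{equation}\label{dual}
\begin{gathered}
\bar x_0=\Pi Bc,\qquad \bar y_n=\Pi_nL^{n+1}Bc,\\
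\bar x_n=\Pi_nL^{n-1}\big[B-(G\Pi L+ML^2)Bc\big]\quad(n\geq1).
\end{gathered}
\end{equation}
The fields $e_n=x_n\bar x_n+y_n\bar y_n$ are therefore orthogonal projectors which sum to $1$. We call the image of $e_n$ the $n$th sector.

The operator $Q$ preserves each sector, so $Qe_n=0$. Indeed, for $a\in\cV_n$,
\begin{equation}\label{Qsec}
\begin{aligned}
Q(x_na)&=(-1)^nx_nDa+y_nh^0_na,\\
Q(y_na)&=-(-1)^ny_n(D-A^0_n)a,
\end{aligned}
\end{equation}
where $(h^0_0,A^0_0)=(G,\theta)$ and $(h^0_n,A^0_n)=(1,0)$ for $n\geq1$. For $n=0$ this follows from the definition of $D$ and from (\ref{v}). For $n\ge1$, the first line follows from $Qc-cvG=\Gamma^2+cM$ and $d\Gamma=0$. The second follows by applying $Q$ to the first.

The solutions are obtained by changing the pair $(h_n^0,A_n^0)$. Let $h_n$ and $A_n$ be fields of ghost numbers $0$ and $1$ which preserve $\cV_n$, and put
\begin{equation}\label{ansatz}
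\Phi_n=y_n\big[(h_n-h_n^0)\,\bar x_n+\alpha_n\,\bar y_n\big],\qquad \alpha_n=(-1)^n(A_n-A_n^0).
\end{equation}
Then $\Phi_n=e_n\Phi_ne_n$. In the $n$th sector, $Q+\Phi_n$ acts as in (\ref{Qsec}) with the new pair. Squaring this operator shows that $\Phi_n$ is a solution if
\begin{equation}\label{flat}
dh_n=A_nh_n,\qquad dA_n=A_n^2 .
\end{equation}
Writing $p$ for the real parameter $p_n$ of the sector, we choose
\begin{align}
h_0&=G+ip, & A_0&=\theta(1-f_p),\\
h_n&=\frac{G+ip}{G+i}=1-(1-p)f_1, & A_n&=(1-p)f_1\theta(1-f_p)\qquad(n\geq1).
\end{align}
Equations (\ref{fid}) and (\ref{d}) give
\begin{align*}
dh_0&=\theta G=A_0h_0, \\
dA_0&=-\theta f_p\theta(1-f_p)=A_0^2,\\
dh_n&=(1-p)f_1\theta(1-f_1)=A_nh_n, \\
dA_n&=(1-p)f_1\theta(f_1-f_p)\theta(1-f_p)=A_n^2 .
\end{align*}
Hence (\ref{flat}) holds for all real $p$, including $p=0$. The solutions are
\begin{align}
\Phi_0&=v\big[ip_0\,\bar x_0-\theta f_{p_0}\,\bar y_0\big],\label{Phi0}\\
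\Phi_n&=(1-p_n)\,y_nf_1\big[(-1)^n\theta(1-f_{p_n})\,\bar y_n-\bar x_n\big]\qquad(n\geq1).\label{Phin}
\end{align}

We will see that for $p_n=0$ and $n<k$ the $n$th sector holds a brane whose ghost number is shifted by $n$. To adjust this shift we borrow the idea of intertwining fields from \cite{EM1,EM2}. Set $J_0=\bar J_0=e_0$ and, for $n\geq1$,
\begin{equation}\label{J}
J_n=Q\big(x_n\,\beta'^{\,r_n}\,\bar y_n\big),\qquad
\bar J_n=Q\big(x_n\,L'^{\,r_n}\,\bar y_n\big).
\end{equation}
These fields are BRST closed and have ghost numbers $-r_n$ and $r_n$. They preserve the $n$th sector and annihilate the others. By (\ref{Qsec}),
\[
J_nx_na=(-1)^{r_n}x_n\beta'^{\,r_n}a,\qquad \bar J_nx_na=(-1)^{r_n}x_nL'^{\,r_n}a .
\]
So $\bar J_nJ_n$ fixes $x_na$, and hence also $Q(x_na)$. These elements span the sector, and we conclude that
\begin{equation}\label{JJ}
\bar J_mJ_n=\delta_{mn}e_n .
\end{equation}
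Each term $(-1)^{r_n}J_n\Phi_n\bar J_n$ is therefore a solution, and different terms multiply to zero. This proves that (\ref{sol}) solves the equation of motion.

No inverse power of $K$ or $G$ has been used. The equation of motion is an identity in $\cA$, so by (ii) it holds against every Fock state. The levels of $\bar x_n,\bar y_n,\bar J_n$ are opposite to those of $x_n,y_n,J_n$, and every term of $\Phi$ has level at most $-1/2$. By (iii), the energy and the overlap are unambiguous, and the equation of motion also holds against $\Phi$ itself.

\section{Correlation functions}

Let $\alpha$ be built from $\theta$, $G$ and functions of $K$, and define
\begin{equation}
\tau(\alpha)=\lb\alpha Bc\rb,\qquad \tau_{\mathcal O}(\alpha)=\TrO(\alpha Bc).
\end{equation}
Both functionals are cyclic, because $\alpha_1\alpha_2Bc=(\alpha_1Bc)(\alpha_2Bc)$.

We first show that an insertion of $\Pi$ doubles these correlators:
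\begin{equation}\label{double}
\lb\alpha\,\Pi Bc\rb=2\tau(\alpha),\qquad \TrO(\alpha\,\Pi Bc)=2\tau_{\mathcal O}(\alpha).
\end{equation}
Only terms odd in $\theta$ and even in $G$ contribute. For these, $\varphi=\alpha Bc$ anticommutes with $\beta$, since the terms produced by $\{\beta,G\}=2B$ contain $B^2$. Let $t(\omega)=\lb\varphi W(\omega)\rb$. Cyclicity and (\ref{Wode}) give
\[
\partial_\omega t=\lb\varphi\,\Gamma W\beta\rb=-\lb\varphi\,\beta\Gamma W\rb=-\partial_\omega(\omega t).
\]
So $(1+\omega)t$ is constant, and $t(0)=2t(1)$. The same argument applies to $\TrO$.

Next we compute $\mathcal T(p,q,r)=\tau(f_p\theta f_q\theta f_r\theta)$ for nonzero $p,q,r$. For $j=1,2,3$, let
\[
\theta_j=\Omega^{t_j}\theta,\qquad \zeta_j=[G,\theta_j]=\Omega^{t_j}\Gamma',\qquad
C_j=\frac{\cos(\pi t_j/l)}{4l},
\]
where $l=t_1+t_2+t_3$. Differentiating (\ref{cor1}), and including the factor $(i\sigma_2)^2=-1$, we get
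\begin{equation}
\tau(\theta_1\zeta_2\zeta_3)=C_3,\qquad \tau(\theta_2\zeta_3\zeta_1)=C_1,\qquad \tau(\theta_3\zeta_1\zeta_2)=C_2 .
\end{equation}
A factor of $G$ is removed by writing $\tau(G\psi)=\frac12\tau(G\psi+\psi G)$ and commuting $G$ through $\psi$. Terms with neither $G$ nor $\gamma$ vanish by ghost number; this applies to those coming from $\{G,\zeta_j\}=\Omega^{t_j}\partial\theta$. Using the rule twice, we find
\begin{align}
2\tau(G\theta_1G\theta_2\theta_3)
&=\tau(G\theta_2\theta_3\zeta_1)-\tau(G\zeta_2\theta_3\theta_1)-\tau(G\theta_2\zeta_3\theta_1)\nonumber\\
&=\tfrac12(C_2+C_1)+\tfrac12(C_3+C_2)-\tfrac12(C_3-C_1)\nonumber\\
&=C_1+C_2 .
\end{align}
When (\ref{fp}) is inserted into $\mathcal T$, only the terms with two factors of $G$ survive. Therefore
\begin{multline}
\mathcal T(p,q,r)=-\frac{pqr}{2}\int_0^\infty d^3t\;e^{-p^2t_1-q^2t_2-r^2t_3}\\
\times\big[(q+r)C_1+(r+p)C_2+(p+q)C_3\big].
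\end{multline}

Take the first two arguments equal, and set $u=t_3/l$ and $w=p^2(1-u)+q^2u$. Integrating over $l$ and $t_1/l$ leaves
\begin{equation}\label{Tppq}
\mathcal T(p,p,q)=-\frac{p^2q}{4}\int_0^1\frac{du}{w^2}\Big[(p+q)\frac{\sin\pi u}{\pi}+p(1-u)\cos\pi u\Big].
\end{equation}
For $q=p$ this gives
\begin{equation}\label{T1}
\mathcal T(p,p,p)=-\frac14\Big(\frac4{\pi^2}+\frac2{\pi^2}\Big)=-\frac{3}{2\pi^2}.
\end{equation}
Exchanging $p\leftrightarrow q$ and $u\leftrightarrow1-u$ in (\ref{Tppq}) and subtracting, we also obtain
\begin{equation}\label{T2}
\mathcal T(p,p,q)-\mathcal T(q,q,p)=-\frac{pq}{4}\int_0^1du\,\frac{d}{du}\Big(\frac{\sin\pi u}{\pi w}\Big)=0 .
\end{equation}
Finally, (\ref{cor2}) gives $\tau_{\mathcal O}(\theta\Omega^t)=-\cD/2$. Thus
\begin{equation}\label{T3}
\tau_{\mathcal O}(\theta f_p)=-\cD/2\qquad(p\neq0).
\end{equation}

\section{Energy and spectrum of the family of solutions}

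Let $P_n=\Pi_nBc$ be the projector onto $\cV_n$. Equation (\ref{ansatz}) has the form $\Phi_n=y_nP_nw_n$, where $w_n$ is the bracket. By the uniqueness of (\ref{dec}), $w_ny_nP_n=\alpha_nP_n$. Cyclicity, (\ref{JJ}) and (\ref{double}) then give
\begin{equation}
\begin{aligned}
\lb\Phi^3\rb&=\sum_n(-1)^{r_n}\,2\nu_n\,\tau(\alpha_n^3),\\
\TrO\Phi&=\sum_n(-1)^{r_n}\,2\nu_n\,\tau_{\mathcal O}(\alpha_n).
\end{aligned}
\end{equation}

For $n=0$ we have $\alpha_0=-\theta f_{p_0}$. By (\ref{T1}), this sector contributes $-1$ to $E=-\frac{\pi^2}{3}\lb\Phi^3\rb$ if $p_0\neq0$, and nothing if $p_0=0$.

For $n\geq1$, cyclicity and (\ref{fid}) allow us to replace $\alpha_n$ by $(-1)^n(f_1-f_{p})\theta$, with $p=p_n$. If $p\neq0$, equations (\ref{T1}) and (\ref{T2}) give
\[
(-1)^n\tau(\alpha_n^3)=\mathcal T(1,1,1)-3\mathcal T(1,1,p)+3\mathcal T(p,p,1)-\mathcal T(p,p,p)=0 .
\]
If $p=0$, only the first term is present, and the sector contributes $(-1)^{n+r_n}\nu_n$ to $E$. This proves (\ref{main}). The same steps with (\ref{T3}) give
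\begin{equation}\label{overlap}
\TrO\Phi=-E(\Phi)\,\cD ,
\end{equation}
so the closed string coupling is that of $1+E$ branes.

We now choose the path $\Phi_\lambda$. Let $j$ be the integer nearest to $2\lambda$, and take
\begin{equation}
\begin{gathered}
k=\lfloor |j|/2\rfloor+1,\qquad p_0=\dots=p_{k-1}=\sin^22\pi\lambda,\\
p_k=\begin{cases}\sin^22\pi\lambda,& j\text{ odd},\\ 1,& j\text{ even},\end{cases}
\qquad
r_n=\begin{cases}n,& j\leq0,\\ n-1,& j>0\end{cases}\quad(n\geq1).
\end{gathered}
\end{equation}
Where $j$ changes, all $p_n$ equal $1$. There $\Phi=\Phi_0$, which does not depend on $k$ or on the $r_n$, so the pieces of the path join. If $\lambda\notin\frac12\mathbb Z$, no $p_n$ vanishes and $E=-1$. If $\lambda=j/2$, equation (\ref{main}) gives $E=-j/2$. This proves the energies in (\ref{family}). At $\lambda=0$ the solution vanishes identically.

One can also prescribe energies $E_i\in\frac12\mathbb Z$ at finitely many points $\lambda_i$, with $p_n$ polynomial in $\lambda$. Take $r_n=0$ and $k$ large, and choose sets $S_i$ with $\sum_{n\in S_i}(-1)^n\nu_n=E_i+1$. Then $p_n(\lambda)=\prod_{i:\,n\in S_i}(\lambda-\lambda_i)$ gives $E_i$ at $\lambda_i$, and $-1$ everywhere else.

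It remains to find the cohomology of $Q_\Phi=Q+[\Phi,\cdot\,\}$. We do this for $p_k\neq0$, in any space of open string states closed under $Q$ and under multiplication by $\cA$. Let $S=\{n:p_n=0\}$.

If $n\notin S$, then $h_n$ is invertible. Applying both sides to $x_na$ and $y_na$, and using $(D-A_n)h_n=h_nD$, we find
\begin{equation}\label{hom}
Q_{\Phi_n}\big(x_nh_n^{-1}\bar y_n\big)=e_n .
\end{equation}
Hence $J_n\bar J_n$ is $Q_\Phi$ exact for $n\notin S$. The case $p_n=1$ of (\ref{hom}) gives $1-e_0=QH$, with $H=\sum_{n\geq1}x_n\bar y_n$. The closed projector $e'=1-\sum_nJ_n\bar J_n$ annihilates $\Phi$ and $e_0$ from both sides, so $e'=Q_\Phi(e'He')$. Altogether,
\begin{equation}\label{exact}
1-\sum_{n\in S}J_n\bar J_n\quad\text{is $Q_\Phi$ exact.}
\end{equation}
When $S$ is empty this provides a homotopy operator \cite{EllS}, which completes the proof of (\ref{family}).

For $n\in S$, let $g_0=1$ and $g_n=(G+i)^{-1}$ for $n\geq1$. Then $h_n=g_nG$ and $(D-A_n)g_n=g_n(D-\theta)$. Define
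\begin{equation}
\begin{aligned}
\Sigma_n&=J_n\big[x_n\bar x_0+(-1)^ny_ng_n\bar y_0\big],\\
\bar\Sigma_n&=\big[x_0\bar x_n+(-1)^ny_0g_n^{-1}\bar y_n\big]\bar J_n ,
\end{aligned}
\end{equation}
which have ghost numbers $\pm\delta_n$, with $\delta_n=n-r_n$. Comparing with (\ref{Qsec}), we obtain the operator identities
\begin{equation}
\begin{gathered}
(Q+\Phi)\,\Sigma_n=(-1)^{\delta_n}\Sigma_n\,Q,\qquad
\bar\Sigma_n\,(Q+\Phi)=(-1)^{\delta_n}Q\,\bar\Sigma_n,\\
\bar\Sigma_m\Sigma_n=\delta_{mn}e_0,\qquad \Sigma_n\bar\Sigma_n=J_n\bar J_n .
\end{gathered}
\end{equation}
Therefore $\varphi\mapsto(\bar\Sigma_m\varphi\Sigma_n)$ and $(\varphi_{mn})\mapsto\sum\Sigma_m\varphi_{mn}\bar\Sigma_n$ induce maps between the two cohomologies. By (\ref{exact}) and $1-e_0=QH$, these maps are inverse to each other. At ghost number $g$,
\begin{equation}\label{spec}
H^g(Q_\Phi)\cong\bigoplus_{m,n\in S}H^{g-\delta_m+\delta_n}(Q).
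\end{equation}

At $\lambda=1-N$ we have $S=\{0,\dots,N-1\}$ and all $\delta_n=0$. The cohomology then consists of $N\times N$ matrices of perturbative states, at their usual ghost numbers. Together with (\ref{main}) and (\ref{overlap}), this identifies the solution as $N$ coincident branes.

At a positive integer $\lambda$, the original brane is accompanied by $\lambda$ sectors with $\delta_n=1$. These have the negative tension of the ghost branes of \cite{OT}. In particular, at $\lambda=1$ the energy is $-1$ but the cohomology is not empty.

\section{Energy of Arroyo's family for all real $\lambda$}

In our notation, the family of \cite{Arroyo} is
\begin{equation}\label{arr}
\begin{gathered}
\Psi(\mu_1,\mu_2)=\big[c\,(G+i\mu_1)(G+i\mu_2)Bc-B\Gamma^2\big]F,\\
F=1-\frac{K}{(G+i\mu_1)(G+i\mu_2)},
\end{gathered}
\end{equation}
where
\[
(G+i\mu_1)(G+i\mu_2)=G^2+4i\lambda(1-\lambda)G+\lambda(2\lambda-1).
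\]
Separating real and imaginary parts shows that this polynomial has a real root only for $\lambda=0$ and $\lambda=1/2$. For every other real $\lambda$ we thus have $\mathrm{Re}\,\mu_1\neq0$ and $\mathrm{Re}\,\mu_2\neq0$. We show that $E=-1$ for all such $\mu_1,\mu_2$.

The divergence found in \cite{Arroyo} comes from integrating over real widths only. Finite Fock coefficients for $1/(K-\rho)$ with non-real $\rho$ were noted in \cite{EMN}. To define products as well, choose the sign of $\mu$ so that $\mathrm{Re}\,\mu>0$, and rotate the contour:
\begin{equation}\label{rot}
\frac1{K+\mu^2}=\frac1\mu\int_0^\infty ds\;e^{-\mu s}\,\Omega^{s/\mu}.
\end{equation}
All widths now lie in a closed sector $|\arg t|\leq\vartheta<\pi/2$, so $|l|\geq\cos\vartheta\sum|t_j|$. The correlators of the $GKBc\gamma$ algebra with $Y_{-2}$ are powers of $l$ times entire functions of the bounded ratios $t_j/l$. Hence (iii) continues to hold. By Cauchy's theorem, (\ref{rot}) agrees with the real integral whenever that is exponentially damped.

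The field (\ref{arr}) is a solution of negative level for all these $\mu_1,\mu_2$. The variation of (\ref{E}) is proportional to the equation of motion, so $E$ is locally constant. It is then enough to consider $(\mu_1,\mu_2)=(\pm1,\pm1)$. For opposite signs $F=1/(1+K)$, and $E=-1$ is known analytically \cite{Gorbachev}. The $GSO$ symmetry, which reverses $G$ and $\Gamma$, relates $(-1,-1)$ to $(1,1)$.

Let $\Psi,F$ refer to $(1,1)$, and $\Psi',F'$ to $(1,-1)$. Following \cite{ES,ErlerHalf}, set
\begin{equation}
U=1-BcF+hBcF',\qquad h=\frac{1-F}{1-F'}=\frac{G-i}{G+i}.
\end{equation}
Both $QU+\Psi U$ and $U\Psi'$ equal $[hQ(Bc)+cF(1+K)Bc]F'$. Moreover $U=(1+X)U_h$, where $U_h=cB+hBc$ has inverse $U_{1/h}$, and $X=U-U_h$ obeys $X^2=0$. So $U$ is a gauge transformation from $\Psi'$ to $\Psi$.

All these transformations differ from $1$ by terms of negative level. By (iii), the usual Chern-Simons identity holds:
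\[
E(\Psi)=E(\Psi')+\mathcal W(U),\qquad \mathcal W(U)=E(UQU^{-1}).
\]
The quantity $\mathcal W$ is additive under products and constant under deformations. Deforming $1+X$ to $1$ along $1+sX$ gives $\mathcal W(U)=\mathcal W(U_h)$. The $GSO$ symmetry preserves $\mathcal W$ and sends $U_h$ to its inverse, so $\mathcal W(U_h)=0$. We conclude that
\begin{equation}
E(\Psi)=-1\qquad\text{for every real }\lambda\neq0,\tfrac12 .
\end{equation}

\section{Summary and discussion}

The left inverse of $\gamma$ divides the perturbative vacuum into one sector which carries the brane and any number of empty sectors. A brane or a ghost brane can be created in each empty sector, except for the last, which holds half of one. In this way the three energies of \cite{Arroyo} are extended to all of $\frac12\mathbb Z$. The resulting family contains universal multibrane solutions with the expected spectrum.

Several questions remain open. We have not imposed the reality condition, which the half brane of \cite{ErlerHalf} also violates. We have not determined the spectrum at half-odd tension, or shown that our solutions of energies $-1$ and $-1/2$ are gauge equivalent to the known ones. Star products were defined by gluing, and their convergence in Virasoro level truncation has not been tested. Finally, our results concern the modified cubic theory, and we do not know whether the solutions of integer tension lift to Berkovits' theory.

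\appendix
\section{Correlators with Gaussian insertions}

Here we prove properties (i)--(iii) of section 3. There are two kinds of correlators on $C_l$. A \emph{trace} has $Y_{-2}$ or $\mathcal O$ at the midpoint. A \emph{Fock coefficient} has a test operator of picture $-2$ at $s=0$, and all other insertions in $[\frac12,l-\frac12]$.

Consider first products in $\cA_0$ at fixed widths. The modes of $b,\beta,T,G$ form a superalgebra without central term. Those of non-negative index annihilate the midpoint operator, whether this is $1$, $\mathcal O$ or $Y=c\,\delta'(\gamma)$. For $b$ and $\beta$ this is immediate, and for $T$ and $G$ it follows from BRST invariance. Any product of these currents therefore creates only states of positive weight, and decays exponentially towards the midpoint. So the line integrals converge and can be deformed without midpoint terms.

Moving all lines into the widest gap produces only commutators of the same type. The remaining insertions of $c$ and $\gamma$ have regular products. It follows that a trace is a power of $l$ times a bounded function of the ratios of the widths, and that a Fock coefficient is bounded by a power of $l$.

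Now insert $W(\omega_j)$ or $W'(\omega_j)$ at positions $s_1\leq\dots\leq s_m$. Coincident points are ordered as in the star product. The $j$th line has the weight $\phi_j(z)=1$ for $W$, and $\phi_j(z)=z-s_j$ for $W'$.

With $\delta(\gamma)$ at the midpoint and at its image, the $\beta\gamma$ propagator is proportional to $(\pi/l)/\sin(\pi(s-z)/l)$. To integrate it along the $j$th line, shift the contour to a distance $l/2$ from $s$. With the normalization $[\beta,\Gamma]=1$, the contraction of $\gamma(s)$ with this line is
\begin{equation}\label{contr}
u_j(s)=\tfrac12\phi_j(s+l/2)-\Theta(s-s_j)\,\phi_j(s),
\end{equation}
where $\Theta$ is the step function. It obeys $u_j(l)=-u_j(0)$ and $u_j'(l)=-u_j'(0)$. The derivatives in $\delta'(\gamma)$ add only finitely many contractions.

For a Fock coefficient the delta functions are $\delta(\gamma)\delta(\partial\gamma)$ at $s=0$. We must then add to (\ref{contr}) the combination of the zero modes $\cos(\pi s/l)$ and $\sin(\pi s/l)$ which makes $u_j$ and $u_j'$ vanish at $0$, and hence at $l$.

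By Wick's theorem, every correlator is a polynomial in the $\omega_j$ divided by a power of $\Delta=\det(1-Z)$, where
\begin{equation}
Z_{ij}=\begin{cases}(\omega_i-1)\,u_j(s_i^+),&\text{if the $i$th insertion is $W$},\\
(1-\omega_i)\,u_j'(s_i^-),&\text{if it is $W'$}.\end{cases}
\end{equation}
The one-sided limits reflect the ordering of the factors in $W$ and $W'$. The determinant depends only on the $\omega_j$ and the ratios $s_j/l$, and it is real analytic in them.

We claim that $\Delta\neq0$ when all $\omega_j\in[0,1]$. Let $a$ be a real vector with $Za=a$, and put $u=\sum_ja_ju_j$. At an insertion of $W$, the derivative $u'$ is continuous and $u$ jumps by $-a_j$. At an insertion of $W'$, the function $u$ is continuous and $u'$ jumps by $-a_j$. The equation $Za=a$ thus says that
\begin{equation}\label{jump}
u(s_j^-)=\omega_j\,u(s_j^+)\ \ \text{at }W,\qquad
u'(s_j^+)=\omega_j\,u'(s_j^-)\ \ \text{at }W'.
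\end{equation}
It is enough to show that $u=0$, since the $a_j$ are determined by the jumps.

For a trace, $u$ is piecewise linear. By (\ref{jump}), $u'(l)$ is a non-negative multiple of $u'(0)$, so antiperiodicity forces $u'=0$. Then $u(0)$ is a non-negative multiple of $u(l)$, and $u=0$ for the same reason.

For a Fock coefficient we use only $0<s_1\leq s_m<l$. Both $u$ and $u'$ vanish at $0$ and $l$. Between the insertions, $u''$ is one fixed combination $\chi$ of $\cos(\pi s/l)$ and $\sin(\pi s/l)$.

If $\chi=0$, propagating $u'$ from $0$ and then $u$ from $l$ gives $u=0$. Otherwise $\chi$ has at most one zero in $(0,l)$, and we may assume $\chi>0$ just above $0$. Then $u'>0$ just above $0$, and $u'\geq0$ as long as $\chi>0$. If $u'$ later became negative, it would stay non-positive and decrease strictly on the last interval, which contradicts $u'(l)=0$. So $u'\geq0$ throughout. Propagating $u$ back from $u(l)=0$ with (\ref{jump}) now gives $u(0)<0$, again a contradiction. This proves the claim.

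At fixed widths, all correlators are thus rational functions which are regular on $[0,1]^m$. Their Taylor coefficients at $\omega_j=1$ are correlators of $\cA_0$, and they determine these functions. This proves (i). The numerators are fixed by finitely many Taylor coefficients, so they obey the bounds found above for $\cA_0$.

For a Fock coefficient, consider $\Delta$ on the compact set of all ordered ratios $s_j/l\in[0,1]$ and all $\omega_j\in[0,1]$. It can vanish only where $(s_1/l)(1-s_m/l)$ does. By the {\L}ojasiewicz inequality, $|\Delta|$ is bounded below by a constant times a power of this product, and the product is at least $1/(4l^2)$. So the integrand grows at most like a power of $l$. The weights in (\ref{fp}) decay exponentially, and (ii) follows.

For a trace, $|\Delta|$ has a positive lower bound by compactness. A product of level $-\epsilon<0$ with $n$ Schwinger parameters then has an integrand bounded by a constant times $l^{\epsilon-n}$, with exponential damping. The measure is $l^{n-1}dl$, so the integral converges absolutely. By dominated convergence, it equals the limit of the trace with an extra factor $\Omega^\eta$ inserted anywhere, as $\eta\to0$. For $n=0$ this limit is zero. Algebraic identities, cyclicity and BRST invariance hold for $\eta>0$ and survive the limit. This proves (iii).

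\end{document}
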